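\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Serrin's problem in epigraphs]{A short proof of rigidity for Serrin's overdetermined problem in epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
\Delta u=W'(u),\quad u>0\ \text{ in }\Omega,\qquad
u=0,\quad |\nabla u|=\text{const. on }\partial\Omega,
\]
where $\Omega\subset\R^n$ is a smooth epigraph and $W$ is of Allen--Cahn type. Wang and Wei proved that $\Omega$ is a half space if $n=2$, if the epigraph is Lipschitz, or if $n\le8$ and $u$ is monotone. We give a short proof of their theorem, which also removes the monotonicity assumption. Varifolds, free boundary regularity and tilt-excess estimates are replaced by the observation that a distance type function is superharmonic on each side of $\partial\Omega$.
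\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the overdetermined problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Delta u=W'(u),\quad u>0 &&\text{in }\Omega,\\
&u=0,\quad |\nabla u|=\alpha &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where the constant $\alpha$ is not given in advance. Among bounded domains, only balls admit a solution, by Serrin's theorem \cite{Serrin}. We consider epigraphs
\[
\Omega=\{(x',x_n):x_n>\varphi(x')\},\qquad \varphi\in C^\infty(\R^{n-1}),\quad n\ge2 .
\]
Solutions are classical, that is, $u\in C^2(\overline\Omega)$. No global bound on $u$, $\varphi$ or their derivatives is imposed unless stated.

Berestycki, Caffarelli and Nirenberg \cite{BCN} proved rigidity for Lipschitz epigraphs that are flat at infinity. They also made a conjecture on general unbounded domains, which for epigraphs predicts that $\Omega$ is a half space. Del Pino, Pacard and Wei \cite{DPW} found counterexamples for every $n\ge9$.

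We assume throughout that $W\in C^2([0,\infty))$ satisfies
\begin{itemize}
\item[(H1)] $W(1)=0$, $W''(1)>0$, and $W'<0$ in $(0,1)$;
\item[(H2)] either $W'(0)<0$, or $W'(0)=0$ and $W''(0)<0$;
\item[(H3)] $W'(t)\ge\kappa(t-1)^p$ for $t>1$, with some $\kappa>0$ and $p>1$.
\end{itemize}
These conditions follow from (W1--5) of Wang and Wei \cite{WW}. The model is $W(t)=(1-t^2)^2/4$. The one dimensional profile is the increasing bijection $g:[0,\infty)\to[0,1)$ given by
\[
g'=\sqrt{2W(g)},\qquad g(0)=0 .
\]
We call $u$ \emph{one dimensional} if, for a unit vector $e$ and a point $x_0$, we have $\Omega=\{e\cdot(x-x_0)>0\}$ and $u(x)=g(e\cdot(x-x_0))$.

The first theorem concerns arbitrary epigraphs.

\begin{thm}\label{T1}
If $n\le8$, every solution of \eqref{P} is one dimensional.
\end{thm}

The second holds in every dimension.

\begin{thm}\label{T2}
Suppose that, for some constant $K$, either $\varphi\ge-K(1+|x'|)$ on $\R^{n-1}$ or $\varphi\le K(1+|x'|)$ on $\R^{n-1}$. Then every solution of \eqref{P} is one dimensional. In particular this holds when $\varphi$ is globally Lipschitz, and \eqref{P} has no solution when $\varphi(x')\to+\infty$ as $|x'|\to\infty$.
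\end{thm}

Together these contain Theorems 1.1--1.4 of \cite{WW}, which is the closest earlier work. There Theorem \ref{T1} is proved for $n=2$, and for $n\le8$ under the assumption $\partial_nu>0$; whether that assumption can be dropped is left as a question. To our knowledge the statement without it is new for $3\le n\le8$. Earlier, Farina and Valdinoci \cite{FV} had treated Lipschitz epigraphs for $n\le3$. Beuvin and Farina \cite{BF} proved Theorem \ref{T2} for monotone solutions, and for a class of epigraphs bounded from below, by invoking the flatness theorem of \cite{WW}.

The problem parallels De Giorgi's conjecture, and the proof in \cite{WW} adapts Wang's proof \cite{Wang} of Savin's theorem \cite{Savin}. It shows that $u$ minimizes a one phase functional. It then uses the regularity theory of such minimizers, a version of the Hutchinson--Tonegawa theory \cite{HT}, a tilt-excess decay estimate and the sliding method. We need none of these. Apart from basic facts on elliptic equations and BV functions, we quote only classical results on minimal cones, collected in Theorem \ref{cones}.

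We now describe the argument. Translate so that $0\in\partial\Omega$, and put $E=\R^n\setminus\Omega$. A \emph{blowing down limit} is an $L^1_{loc}$ limit of sets $E/R_k$ with $R_k\to\infty$. A set is \emph{nontrivial} if it and its complement have positive measure. The next two theorems hold for every solution of \eqref{P}, in every dimension.

\begin{thm}\label{T3}
Every sequence $R_k\to\infty$ has a subsequence that gives a blowing down limit. Every such limit is nontrivial and locally minimizes perimeter.
\end{thm}

\begin{thm}\label{T4}
If some blowing down limit is a half space, then $u$ is one dimensional.
\end{thm}

Both rest on the Modica inequality \cite{Modica}, which makes $E$ mean convex. As a mean convex subgraph, $E$ cannot lower its perimeter by growing. That a blowing down limit cannot lower its perimeter by shrinking follows from the translation argument of Ambrosio and Cabr\'e \cite{AmC}, whose constant becomes sharp when the Modica inequality is used. We apply this argument to an auxiliary monotone solution of the Dirichlet problem, so $u$ itself need not be monotone. Related calibration arguments appear in \cite{AAC,DP}.

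For Theorem \ref{T4} we use the function equal to $g^{-1}(u)$ in $\Omega$ and to $-\operatorname{dist}(\cdot,\partial\Omega)$ in $E$. It is superharmonic in $\Omega$ and subharmonic in the interior of $E$. When it is close to $x_n$, the normalized difference converges to a function of $x'$ alone. This limit is subharmonic when viewed from above and superharmonic when viewed from below, so it is harmonic. The function $g^{-1}(u)$ is used in \cite{Wang,WW}. The idea of basing regularity theory on the superharmonicity of the distance to a minimal surface is due to Caffarelli and C\'ordoba \cite{CC1}. Our argument needs the sign of $W'$ and the epigraph, so it does not recover the result of \cite[Theorem 1.6]{WW} on general minimizers.

Outside the class of epigraphs, the conjecture of \cite{BCN} fails for perturbed cylinders \cite{Sic} and for exterior domains \cite{RRS2}. It holds for planar domains with connected unbounded boundary when $\alpha\ne0$ \cite{RRS1}.

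Section 2 proves the Modica inequality and its consequences. Sections 3 and 4 prove Theorems \ref{T3} and \ref{T4}, and Section 5 deduces Theorems \ref{T1} and \ref{T2}.

\section{Reduction to a one phase free boundary problem}

Write $\Gamma=\partial\Omega$, $d=\operatorname{dist}(\cdot,\Gamma)$ and $\alpha_0=\sqrt{2W(0)}$. Let $\nu$ be the unit normal of $\Gamma$ pointing into $\Omega$, and let $H=\operatorname{div}_\Gamma\nu$. Since $\varphi$ is continuous, both $\Omega$ and $E$ contain arbitrarily large balls. A \emph{test function} is a nonnegative Lipschitz function with compact support in $\R^n$.

A \emph{Dirichlet solution} is a function $v\in C^2(\overline\Omega)$ with $\Delta v=W'(v)$ and $v>0$ in $\Omega$, and $v=0$ on $\Gamma$. We extend it by zero to $\R^n$. The first lemma is standard; compare \cite{BCN}.

\begin{lem}\label{bounds}
A Dirichlet solution satisfies $v<1$, and $v\to1$ uniformly as $d\to\infty$ in $\Omega$.
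\end{lem}

\begin{proof}
The function $z=(v-1)_+$ satisfies $\Delta z\ge\kappa z^p$ where it is positive. Compare it in $B_R(x_0)$ with the Keller--Osserman supersolution $CR^s(R^2-|x-x_0|^2)^{-s}$, where $s=2/(p-1)$. This gives $z(x_0)\le CR^{-s}$ for all $R$. Hence $v\le1$, and $v<1$ by the strong maximum principle.

Fix $b\in(0,1)$. By (H1) and (H2) there is $\lambda>0$ with $-W'(t)\ge\lambda t$ on $[0,b]$. Choose $M$ so that the first Dirichlet eigenvalue $\lambda_1$ of $B_M$ is less than $\lambda$. Let $\phi$ be the eigenfunction with $\phi(0)=\max\phi=b$, extended by zero. We claim that
\begin{equation}\label{bump}
v\ge\phi(\cdot-x_0)\qquad\text{whenever }x_0\in\Omega,\ d(x_0)>M .
\end{equation}
Otherwise $t\phi(\cdot-x_0)$ touches $v$ from below inside $B_M(x_0)$ for some $t\in(0,1)$. At the contact point $v\le b$ and $-\Delta v\le\lambda_1v<-W'(v)$, a contradiction. So $v(x_0)\ge b$.
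\end{proof}

For solutions of \eqref{P}, the next estimate is found in \cite{WW,RSW}. We prove the version we need by a two-point argument, in the spirit of \cite{AX}.

\begin{prop}[Modica inequality]\label{modica}
Let $v$ be a Dirichlet solution. Then $\inf_\Gamma|\nabla v|\le\alpha_0$. If $|\nabla v|\le\alpha_0$ on all of $\Gamma$, then
\[
|\nabla v|\le\sqrt{2W(v)}\qquad\text{in }\Omega .
\]
\end{prop}

\begin{proof}
For $a>0$, the function $q(t)=\sqrt{2W(t)+a(2-t)}$ is positive and strictly decreasing on $[0,1]$. The function $\Phi=\int_0^v dt/q(t)$ is bounded, and
\begin{equation}\label{Phi}
q(v)\Delta\Phi=W'(v)\bigl(1-|\nabla\Phi|^2\bigr)+\frac a2|\nabla\Phi|^2\qquad\text{in }\Omega .
\end{equation}

Take a ball $B_R(x_0)\subset E$ and maximize $\Phi-|x-x_0|$ over $\overline\Omega$. At an interior maximum we would have $|\nabla\Phi|=1$ and
\[
\frac{a}{2q(0)}\le\Delta\Phi\le\frac{n-1}R,
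\]
which fails for large $R$. So the maximum lies on $\Gamma$. There $|\nabla\Phi|=\partial_\nu\Phi\le1$, that is, $|\nabla v|\le q(0)$. Letting $a\to0$ proves the first assertion.

For the second it suffices to show that $\Phi$ is $1$-Lipschitz on $\R^n$, and then let $a\to0$. Suppose it is not. Then there is $m>0$ such that, for all small $\delta>0$, the function
\[
\Phi(x)-\Phi(y)-|x-y|-\delta\sqrt{1+|x|^2}
\]
has a maximum value at least $m$, at some $(x,y)\in\R^n\times\R^n$. Clearly $x\in\Omega$ and $x\neq y$. Since $|\nabla\Phi|\le\alpha_0/q(0)<1$ on $\Gamma$, the function $\Phi$ has Lipschitz constant less than $1$ near each point of $E$. Hence $y\in\Omega$, as otherwise moving $y$ towards $x$ would increase the value.

It follows that $|\nabla\Phi(y)|=1$ and $|\nabla\Phi(x)|=1+O(\delta)$. Translating $x$ and $y$ together gives $\Delta\Phi(x)-\Delta\Phi(y)\le n\delta$. By \eqref{Phi},
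\[
\frac1{q(v(x))}-\frac1{q(v(y))}\le C_a\delta .
\]
But $\Phi(x)-\Phi(y)\ge m$ implies $v(x)-v(y)\ge m\,q(1)$. As $q$ is continuous and strictly decreasing on $[0,1]$, the left side has a positive lower bound independent of $\delta$. This is a contradiction.
\end{proof}

From now on $u$ is a solution of \eqref{P}. Proposition \ref{modica} gives $\alpha\le\alpha_0$, and then the Modica inequality for $u$. Thus $\psi=g^{-1}(u)$ satisfies
\begin{equation}\label{psi}
|\nabla\psi|\le1,\qquad \Delta\psi=-h(\psi)\bigl(1-|\nabla\psi|^2\bigr)\le0\qquad\text{in }\overline\Omega,
\end{equation}
where $h=-W'(g)/\sqrt{2W(g)}$. By (H1), $h$ is positive on $(0,\infty)$ and tends to $\sqrt{W''(1)}$ at infinity. So $h\ge h_0>0$ on $[1,\infty)$.

\begin{lem}\label{dist}
For each $\eps\in(0,1)$ there is $C_\eps$ such that $(1-\eps)d-C_\eps\le\psi\le d$ in $\Omega$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{psi}. By Lemma \ref{bounds}, there is $M$ such that $\psi\ge1$ in $\Omega\cap\{d\ge M\}$. Let $x_0\in\Omega$ with $R=d(x_0)-M>0$, fix $A>n/(h_0\eps)$, and set
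\[
\ell(x)=(1-\eps)\Bigl(R-\sqrt{A^2+|x-x_0|^2}\Bigr).
\]
At a minimum of $\psi-\ell$ inside $B_R(x_0)$ we would have $|\nabla\psi|\le1-\eps$ and $-n/A\le\Delta\psi\le-h_0\eps$, which is false. Since $\ell\le0$ on $\partial B_R(x_0)$, we get $\psi(x_0)\ge\ell(x_0)=(1-\eps)(d(x_0)-M-A)$.
\end{proof}

\begin{prop}\label{convex}
On $\Gamma$ we have $\nabla\psi=\nu$ and $H\ge0$. In particular $\alpha=\alpha_0$. Moreover, every test function $\eta$ satisfies
\begin{equation}\label{outer}
\int_\Gamma\eta\,d\Ha\le\int_\Omega|\nabla\eta| .
\end{equation}
\end{prop}

\begin{proof}
On $\Gamma$ we have $\nabla\psi=(\alpha/\alpha_0)\nu$. Fix $\mu\in(0,1)$ and take $x_0\in\Omega$ with $R=d(x_0)\to\infty$. By Lemma \ref{dist}, $\psi\ge(1-o(1))(1-\mu)R$ on $\partial B_{\mu R}(x_0)$. The radial harmonic function equal to $(1-\mu)R$ on this sphere and to $0$ on $\partial B_R(x_0)$ has slope at least $\mu^{n-1}$ on $\partial B_R(x_0)$. Since $\psi$ is superharmonic, comparison at a point of $\Gamma\cap\partial B_R(x_0)$ gives $\alpha/\alpha_0\ge\mu^{n-1}-o(1)$. Hence $\alpha=\alpha_0$.

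Now $|\nabla\psi|$ attains its maximum value $1$ on $\Gamma$, so $\psi_{\nu\nu}\le0$ there. By \eqref{psi}, $0=\Delta\psi=\psi_{\nu\nu}+H$ on $\Gamma$. Thus $H\ge0$.

Finally, the unit vector field $N(x)=\nu(x',\varphi(x'))$ has divergence $H(x',\varphi(x'))\ge0$. Therefore
\[
\int_\Gamma\eta\,d\Ha=-\int_\Omega\operatorname{div}(\eta N)\le\int_\Omega|\nabla\eta| .\qedhere
\]
\end{proof}

\section{Blowing down analysis}

We seek a counterpart of \eqref{outer} with the two sides of $\Gamma$ exchanged. It comes from a monotone Dirichlet solution. If $u$ is monotone, one may take $v=u$ and skip the next lemma.

\begin{lem}\label{monotone}
There is a Dirichlet solution $v\le u$ with $\partial_nv\ge0$.
\end{lem}

\begin{proof}
Take $\phi$ and $x_0$ as in \eqref{bump}, with $b=1/2$. The translates $\phi_t=\phi(\cdot-x_0-te_n)$, $t\ge0$, all lie below $u$, because $\Omega$ is an epigraph. So $v_0=\sup_{t\ge0}\phi_t$ lies below $u$, and it is Lipschitz and nondecreasing in $x_n$.

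Choose $L>0$ such that $Ls-W'(s)$ is nondecreasing in $s\in[0,1]$. Let $v_{j+1}$ be the bounded solution of
\[
(L-\Delta)v_{j+1}=Lv_j-W'(v_j)\ \text{ in }\Omega,\qquad v_{j+1}=0\ \text{ on }\Gamma .
\]
Since $L>0$, the comparison principle holds for bounded functions. Each $\phi_t$ is a subsolution of the equation for $v_1$, so $v_1\ge v_0$. By induction, $v_j\le v_{j+1}\le u$. Comparing $v_{j+1}$ with $v_{j+1}(\cdot+te_n)$ in $\Omega$ shows, again by induction, that each $v_j$ is nondecreasing in $x_n$. By local elliptic estimates and the strong maximum principle, $v=\lim v_j$ is a Dirichlet solution.
\end{proof}

Since $0\le v\le u$, we have $|\nabla v|\le\alpha_0$ on $\Gamma$. So $v$ satisfies the Modica inequality. Put
\[
\sigma=\int_0^1\sqrt{2W},\qquad G=\frac1\sigma\int_v^1\sqrt{2W},\qquad
\En=\Bigl(\frac12|\nabla v|^2+W(v)\Bigr)\chi_\Omega .
\]
By (H1), $\int_t^1\sqrt{2W}\le CW(t)$ on $[0,1]$. Hence
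\begin{equation}\label{G}
\chi_E\le G\le\chi_E+C\En .
\end{equation}

\begin{lem}\label{calib}
Every test function $\eta$ satisfies
\begin{equation}\label{inner}
\int\eta|\nabla G|\le\frac1\sigma\int\eta\,\En\le\int G|\nabla\eta| .
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds because $\sqrt{2W(v)}\,|\nabla v|\le\En$. For the second, the field $X=\partial_nv\,\nabla v-\En e_n$ is divergence free in $\Omega$, and on $\Gamma$
\[
X\cdot\nu=\Bigl(\frac12|\nabla v|^2-W(0)\Bigr)\nu_n\le0 .
\]
Thus $\int_\Omega X\cdot\nabla\eta\ge0$. By monotonicity and the Modica inequality, $\partial_nv\,|\nabla v|\le-\sigma\partial_nG$. Therefore
\[
\int\En\,\partial_n\eta\le-\sigma\int\partial_nG\,|\nabla\eta| .
\]
Applied to $\eta(\cdot-te_n)$, this reads
\[
-\frac d{dt}\int\En(x+te_n)\eta(x)\,dx\le-\sigma\frac d{dt}\int G(x+te_n)|\nabla\eta(x)|\,dx .
\]
Integrate over $t\in(0,\infty)$. The terms at infinity vanish by Lemma \ref{bounds}, since $\En\le2W(v)$.
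\end{proof}

The usual density estimates follow; compare \cite{CC2}.

\begin{lem}\label{density}
There is $c>0$ such that, for all $r\ge1$,
\[
|\Omega\cap B_r(x)|\ge cr^n\ \text{ if }x\in\overline\Omega,\qquad
\int_{B_r(x)}G\ge cr^n\ \text{ if }x\in E .
\]
\end{lem}

\begin{proof}
First let $m(r)=|\Omega\cap B_r(x)|$, which is positive for $r>0$. Letting $\eta$ approximate $\chi_{B_r(x)}$ in \eqref{outer} gives $\Ha(\Gamma\cap B_r(x))\le m'(r)$ for a.e.\ $r$. By the isoperimetric inequality, $m^{(n-1)/n}\le Cm'$, and integration gives the first estimate.

Next let $m(r)=\int_{B_r(x)}G$ with $x\in E$. In $B_1(x)$ we have $v\le u\le g(1)<1$, so $m(1)\ge c$. As above, \eqref{inner} gives
\[
\int_{B_r(x)}|\nabla G|\le\frac1\sigma\int_{B_r(x)}\En\le m'(r).
\]
The Sobolev inequality for $G\chi_{B_r(x)}$ then yields
\[
|E\cap B_r(x)|\le\int_{B_r(x)}G^{n/(n-1)}\le C(m')^{n/(n-1)} .
\]
By \eqref{G}, $m\le C(m')^{n/(n-1)}+Cm'$. For $r\ge1$ this forces $m'\ge c$, so the last term can be absorbed into the previous one. Again $m^{(n-1)/n}\le Cm'$.
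\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{outer} and \eqref{inner},
\[
\Ha(\Gamma\cap B_R)+\int_{B_R}\En\le CR^{n-1}.
\]
So a subsequence of $E/R_k$ converges in $L^1_{loc}$ to a set $F$. By \eqref{G}, also $G(R_k\,\cdot)\to\chi_F$ in $L^1_{loc}$. For any convergent sequence $x_k\to x$ and any $r>0$, Lemma \ref{density} gives
\begin{equation}\label{limitdensity}
\begin{aligned}
|B_r(x)\cap F|&\ge cr^n&&\text{if }R_kx_k\in E\text{ for all }k,\\
|B_r(x)\setminus F|&\ge cr^n&&\text{if }R_kx_k\in\overline\Omega\text{ for all }k.
\end{aligned}
\end{equation}
Taking $x_k=0$ shows that $F$ is nontrivial.

Inequality \eqref{outer}, and the inequality between the two ends of \eqref{inner}, are scale invariant. By lower semicontinuity,
\[
\int\eta\,|D\chi_F|\le\min\Bigl\{\int_F|\nabla\eta|,\ \int_{F^c}|\nabla\eta|\Bigr\}.
\]
By the product rule, $\eta\chi_F$ and $\eta\chi_{F^c}$ therefore have total variation at most $\int|\nabla\eta|$. Let $\eta$ run through the mollifications of $\chi_A$, where $A$ is a bounded set of finite perimeter. Writing $P$ for perimeter, we obtain
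\begin{equation}\label{cut}
P(A\cap F)\le P(A),\qquad P(A\setminus F)\le P(A).
\end{equation}

Let $F'$ have locally finite perimeter and agree with $F$ outside a compact subset of a ball $B$. Use the second inequality in \eqref{cut} with $A=B\setminus(F\cap F')$, and the first with $A=B\cap F'$. In each case the contributions of $\partial B$ cancel, and we get
\[
P(F;B)\le P(F\cap F';B)\le P(F';B).\qedhere
\]
\end{proof}

\section{Improvement of flatness}

Define
\[
\rho=\psi\ \text{ in }\Omega,\qquad \rho=-d\ \text{ in }E .
\]
This function is $1$-Lipschitz on $\R^n$, and $|\nabla\rho|=1$ a.e.\ in $E$.

\begin{lem}\label{rho}
The function $\rho$ is superharmonic in $\Omega$ and subharmonic in the interior of $E$. Its Laplacian on $\R^n$ is a Radon measure, and
\begin{equation}\label{kato}
\Delta|\rho|=2\Ha\lfloor_\Gamma-|\Delta\rho| .
\end{equation}
\end{lem}

\begin{proof}
The assertion in $\Omega$ is \eqref{psi}. Let $x$ be an interior point of $E$, with nearest point $y\in\Gamma$. Choose orthonormal coordinates with $y=0$ and $\nu(y)=e_n$. Near $y$, the surface $\Gamma$ is a graph $z_n=\gamma(z')$ with $\Delta\gamma(0)=-H(y)\le0$. For $z$ near $x$ we have $d(z)\le\gamma(z')-z_n$, with equality at $x$. So any $C^2$ function touching $d$ from below at $x$ has nonpositive Laplacian there. Hence $d$ is superharmonic in the interior of $E$.

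Near each point of $\Gamma$, the function $\rho$ is $C^2$ up to $\Gamma$ from both sides. Both one-sided gradients equal $\nu$, by Proposition \ref{convex}. Thus $\Delta\rho$ has no mass on $\Gamma$, while the normal derivative of $|\rho|$ jumps by $2$. Off $\Gamma$ we have $\Delta|\rho|=-|\Delta\rho|$. This proves \eqref{kato}.
\end{proof}

We measure flatness by
\[
\beta(R)=\frac1R\,\min_{|e|=1}\,\sup_{x\in B_R}|\rho(x)-e\cdot x| .
\]

\begin{thm}[Decay of flatness]\label{decay}
There are $\theta\in(0,1/8)$ and $\eps_0,R_0>0$ such that $\beta(\theta R)\le\beta(R)/2$ whenever $R\ge R_0$ and $\beta(R)\le\eps_0$.
\end{thm}

\begin{proof}
The constant $\theta=\theta(n)$ is fixed in Step 3. Suppose that the conclusion fails along a sequence $R_k\to\infty$ with $\eps_k=\beta(R_k)\to0$. Necessarily $\eps_k>0$. Rescale by $R_k$, writing $\rho_k=\rho(R_k\,\cdot)/R_k$, $\Omega_k=\Omega/R_k$ and $\Gamma_k=\Gamma/R_k$. We use only \eqref{psi}, \eqref{outer} and Lemma \ref{rho}, which are invariant under rotations. So we may assume that $|\rho_k-x_n|\le\eps_k$ in $B_1$. Set
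\[
w_k=\frac{x_n-\rho_k}{\eps_k}.
\]
Then $|w_k|\le1$ in $B_1$ and $w_k(0)=0$. Since $\rho_k$ is $1$-Lipschitz, $w_k$ is nondecreasing in $x_n$. Inside $B_1$ we have $\Gamma_k\subset\{|x_n|\le\eps_k\}$ and $\Omega_k\subset\{x_n>-\eps_k\}$. Moreover $w_k$ is subharmonic in $B_1\cap\{x_n>\eps_k\}$ and superharmonic in $B_1\cap\{x_n<-\eps_k\}$.

\medskip\noindent
\textbf{Step 1. Compactness.}
Fix a nonnegative $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$. Let $\zeta(x_n)$ equal $1$ for $x_n\le\eps_k$, equal $0$ for $x_n\ge2\eps_k$, and be affine in between. Applying \eqref{outer} to $\eta\zeta$ gives
\[
\int_{\Gamma_k}\eta\le\frac1{\eps_k}\int_{\{\eps_k<x_n<2\eps_k\}}\eta+\int_{\{|x_n|<2\eps_k\}}|\nabla\eta|
\le\int_{\{x_n=0\}}\eta+C\eps_k .
\]
Since $\int|x_n|\Delta\eta=2\int_{\{x_n=0\}}\eta$, identity \eqref{kato} yields
\[
\int\eta\,d|\Delta\rho_k|=2\int_{\Gamma_k}\eta-\int|\rho_k|\Delta\eta\le C\eps_k .
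\]
Thus $|\Delta w_k|(B_{3/4})\le C$. For $\tau\in C_c^\infty(B_{3/4})$, integration by parts now gives
\[
\int\tau^2|\nabla w_k|^2=\frac12\int w_k^2\,\Delta(\tau^2)-\int\tau^2w_k\,d(\Delta w_k)\le C_\tau .
\]
Along a subsequence, $w_k\to w$ weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$.

\medskip\noindent
\textbf{Step 2. The limit is harmonic.}
From $\nabla\rho_k=e_n-\eps_k\nabla w_k$ we get
\[
0\le2\partial_nw_k=\eps_k|\nabla w_k|^2+\frac{1-|\nabla\rho_k|^2}{\eps_k}.
\]
Fix $\delta>0$ and let $k$ be large. In $B_1\cap\{x_n<-\delta\}$ the last term vanishes a.e. In $B_1\cap\{x_n>\delta\}$ we have $R_k\rho_k\ge1$, so \eqref{psi} bounds that term by $\Delta w_k/(h_0R_k)$. By Step 1,
\[
\int_{B_{1/2}\cap\{|x_n|>\delta\}}|\partial_nw_k|\le C\eps_k+\frac C{R_k}\longrightarrow0 .
\]
Hence $\partial_nw=0$ almost everywhere. Since $w\in H^1(B_{1/2})$, it is a function of $x'$ alone in the whole ball. It is subharmonic in the upper half ball and superharmonic in the lower half ball. Therefore $w(x')$ is harmonic for $|x'|<1/2$.

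\medskip\noindent
\textbf{Step 3. Uniform convergence.}
For $x\in B_{1/8}$ let $B^\pm=B_{1/8}((x',\pm1/4))$. These balls lie in $B_{1/2}\cap\{\pm x_n>1/8\}$. Monotonicity in $x_n$ and the mean value inequalities give, for large $k$,
\[
\frac1{|B^-|}\int_{B^-}w_k\le w_k(x',-\tfrac14)\le w_k(x)\le w_k(x',\tfrac14)\le\frac1{|B^+|}\int_{B^+}w_k .
\]
Both averages converge to $w(x')$, uniformly in $x$. So $w_k\to w$ uniformly in $B_{1/8}$, and in particular $w(0)=0$.

Put $\xi=\nabla w(0)$. Since $w$ is harmonic and $|w|\le1$, we have $|w(x')-\xi\cdot x'|\le C_n|x'|^2$ for $|x'|\le1/8$. The unit vector $e^k$ in the direction $(-\eps_k\xi,1)$ differs from $(-\eps_k\xi,1)$ by $O(\eps_k^2)$. Consequently
\[
\beta(\theta R_k)\le\frac1\theta\sup_{B_\theta}|\rho_k-e^k\cdot x|\le\bigl(C_n\theta+o(1)\bigr)\eps_k .
\]
If $C_n\theta\le1/4$, this contradicts the choice of $R_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
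Suppose that $E/R_k$ converges to a half space $F$. By \eqref{limitdensity} with $x_k=0$, we have $F=\{e\cdot x<0\}$ for a unit vector $e$. By \eqref{limitdensity} again, for each $\delta>0$ and all large $k$,
\[
B_2\cap(E/R_k)\subset\{e\cdot x<\delta\},\qquad B_2\cap(\Omega/R_k)\subset\{e\cdot x>-\delta\}.
\]
Thus the signed distance to $\Gamma/R_k$ converges to $e\cdot x$ uniformly in $B_1$. By Lemma \ref{dist}, so does $\rho(R_k\,\cdot)/R_k$. Hence $\beta(R_k)\to0$.

Fix $r\ge R_0$. For large $k$, iterate Theorem \ref{decay} from the radius $R_k$ down to a radius $\theta^jR_k\in[r,r/\theta)$. This gives
\[
\beta(r)\le\theta^{-1}\beta(\theta^jR_k)\le\theta^{-1}\beta(R_k)\longrightarrow0 .
\]
So in every large ball $\rho$ is a linear function with unit gradient. Since $\Omega=\{\rho>0\}$ and $u=g(\rho)$ in $\Omega$, the solution is one dimensional.
\end{proof}

\section{Serrin's overdetermined problem}

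It remains to find a flat blowing down limit. We use the following classical facts, in which sets are identified up to null sets and \emph{minimal} means locally perimeter minimizing.

\begin{thm}\label{cones}\leavevmode
\begin{itemize}
\item[(a)] If $F\subset\R^n$ is minimal, then $F/s_j$ converges in $L^1_{loc}$ to a minimal cone for some sequence $s_j\to\infty$.
\item[(b)] A nontrivial minimal cone $\mathcal C\subset\R^n$ with $\mathcal C-e_n\subset\mathcal C$ is either a half space or a cylinder $\mathcal C'\times\R$ over a nontrivial minimal cone $\mathcal C'\subset\R^{n-1}$.
\item[(c)] For $m\le7$, every nontrivial minimal cone in $\R^m$ is a half space.
\end{itemize}
\end{thm}

For (a), see \cite[Chapters 9 and 17]{Giusti}. Part (b) is the step that gains one dimension in the Bernstein theorem; see \cite[Lemma 2.3]{GMM}. Part (c) is Simons' theorem \cite{Simons}, \cite[Chapter 10]{Giusti}. We combine them as in \cite[Section 2]{BF}.

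\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take a blowing down limit $F$. It is minimal by Theorem \ref{T3}, so (a) provides a minimal cone $\mathcal C=\lim F/s_j$. By a diagonal argument, $\mathcal C$ is itself a blowing down limit of $E$, and hence nontrivial. Since $E$ is a subgraph, $\mathcal C-e_n\subset\mathcal C$. By Theorem \ref{T4} it suffices to prove that $\mathcal C$ is a half space. By (b) we may assume that $\mathcal C=\mathcal C'\times\R$.

If $n\le8$, then $\mathcal C'$ is a half space by (c). This proves Theorem \ref{T1}.

Under the hypothesis of Theorem \ref{T2}, either $\mathcal C$ contains $\{x_n<-K|x'|\}$ or its complement contains $\{x_n>K|x'|\}$. Each of these sets meets every vertical line in a half line. So $\mathcal C'$ would be trivial, and the cylindrical case cannot occur. Thus $u$ is one dimensional and $\varphi$ is affine. Finally, a function $\varphi$ tending to $+\infty$ is bounded below and is not affine, so in that case no solution exists.
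\end{proof}

\end{document}
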